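\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bOmega}{\underline{\Omega}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ctl}{\trianglelefteq}

\begin{document}

\title{A Short Ordinal Analysis of Singly Nested Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner analyzed the fragment $\ID_{<\bOmega+\omega}$ of $\mu$-arithmetic by coding functions on proofs, and functions on such functions, as ill-founded proofs. We give a shorter analysis of the same theory, using only well-founded derivations and a single collapsing theorem. A L\"owenheim--Skolem argument takes the place of the coding.

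The bounds are written in a notation system which we define and prove well-founded here, rather than in Towsner's polymorphic notation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify Towsner's ordinal analysis \cite{half} of $\ID_{<\bOmega+\omega}$. In this fragment of $\mu$-arithmetic a fixed point may depend on itself through an inner fixed point, but no such definition may be placed inside another. The main theorem of \cite{half} says that a provable sequent in which fixed points occur only positively has a cut-free infinitary proof bounded by an explicit ordinal term. Full $\mu$-arithmetic has the strength of $\Pi^1_2$-$\mathrm{CA}_0$ \cite{Mollerfeld}, and the other analyses we know which reach this fragment are long treatments of stronger theories, such as \cite{Rathjen,Arai}.

The obstacle is the induction axiom for a nested fixed point $I$. To derive it by Buchholz's $\Omega$ rule \cite{BFPS}, we must turn a cut-free proof of $n\in I$ into a proof of $\psi(n)$. Substituting $\psi$ for $I$ makes the inner fixed points more complicated, so the given proof has to be continued through stages it never mentioned. Towsner's idea is that this proof is uniform enough to be \emph{lifted}, and that its bound is a function which can be evaluated at the new stages. He secures the uniformity with Read rules, which let one ill-founded proof inspect another.

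We keep the idea of lifting but do without the Read rules. There are three steps. First, we define ordinal terms over an arbitrary well-order $U$, whose elements supply the stages of the inner fixed points. Second, we observe that a cut-free derivation over $U=\omega_1$ exists over every longer well-order as well: a failure would have a countable witness, and a countable witness fits inside $\omega_1$. So uniformity never has to be maintained during cut-elimination. The same observation shows that the terms are well-founded. Third, one collapsing theorem removes all the cuts, including those usually left to predicative cut-elimination.

Most of the tools are borrowed. Stages and control come from Pohlers's local predicativity \cite{BFPS}, in Buchholz's formulation \cite{Buchholz}. The function $\vartheta$ is due to Rathjen and Weiermann \cite{RW}; we treat it over a variable order as Freund does \cite{Freund}, and the parts of our linearity and well-foundedness proofs which concern it are the standard ones. Varying terms and proofs along order embeddings is Girard's idea \cite{Girard}, and Jeon \cite{Jeon} has combined it with controlled derivations for Kripke--Platek set theory. The symbol $\Xi$, and a collapsing function whose values act as functions, come from \cite{half,poly}.

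The theory, the conclusions allowed, and the cut-free calculus in our Theorem \ref{thm:main} are those of \cite{half}, but the bound is not literally the same term. Towsner imports his terms from \cite{poly}. Ours follow the same plan, without his cardinals below $\Xi$ or his towers of exponentials. We do not prove a comparison between the two systems, so we do not recover the bound in his particular notation. Like \cite{half}, we prove no lower bound. We work in ZFC, and make no claim that our transformations are effective. No result of \cite{half} or \cite{poly} is used.

\section{The $\mu$-Calculus}

\subsection{Language}

Number terms are built from variables, $0$ and $\mathrm{S}$. The \emph{arithmetic literals} are $\dot R\vec t$ and $\neg\dot R\vec t$ with $R$ primitive recursive. Formulas are built with $\wedge,\vee,\forall x,\exists x$ from these and the literals
\[Xt,\qquad \neg Xt,\qquad t\in\mu xX.\phi,\qquad t\notin\mu xX.\phi.\]
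In the \emph{$\mu$-expression} $\mu xX.\phi$, the set variable $X$ must occur only positively, where $\notin$ reverses polarity. We write ${\sim}\phi$ for the De Morgan negation, and identify formulas which differ only in the names of bound variables.

\begin{definition}
The expression $\mu xX.\phi$ is \emph{nested} if $X$ occurs free in a $\mu$-expression inside $\phi$, and \emph{simple} otherwise. A formula is \emph{singly nested} if it has no free set variables and none of its nested expressions lies inside another.
\end{definition}

A nested expression in a singly nested formula has no free set variables, since the expression binding such a variable would be nested too.

In \cite{half}, the theory $\ID_{<\bOmega+\omega}$ (also written $\ID_{\bOmega+\omega}$) is defined by a measure of depth, for which subexpressions without free set variables count as parameters. A nested expression inside another forces depth at least $\bOmega\cdot2$ if it lies in a parameter, and at least $\bOmega^2$ otherwise. So all formulas of that theory are singly nested, which is all we need to know about depth.

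\subsection{Inference Rules}

The theory is a one-sided sequent calculus. It has the usual rules for $\wedge,\vee,\forall,\exists$ and Cut, and the rule Cl which infers $t\in\mu xX.\phi$ from $\phi(t,\mu xX.\phi)$. Its axioms are the quantifier-free defining axioms of the relations $R$, the sequents $\phi,{\sim}\phi$ for literals $\phi$, and the induction axioms
\begin{gather*}
{\sim}\psi(0),\ \exists x\,(\psi(x)\wedge{\sim}\psi(\mathrm{S}x)),\ \psi(t),\\
\exists x\,(\phi(x,\psi)\wedge{\sim}\psi(x)),\ t\notin\mu xX.\phi,\ \psi(t).
\end{gather*}

The cut-free calculus $\ID^{\infty,+}_{0,<0}$ deals with closed formulas. Its axioms are the true arithmetic literals, and it has the rules for $\wedge,\vee,\exists$, the $\omega$ rule, Cl, and a repetition rule we will not need. A proof tree is \emph{bounded by $\alpha$} if its nodes can be assigned ordinal terms $\leq\alpha$ which decrease strictly from conclusion to premise.

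A sequent has \emph{no negative occurrences} of $\mu$-expressions if the symbol $\notin$ appears nowhere in it.\footnote{Occurrences inside a nested expression have to be counted. For $I=\mu xX.\,x\notin\mu yY.(\neg Xy\wedge y\neq y)$, the formula $0\in I$ is provable but has no well-founded proof in $\ID^{\infty,+}_{0,<0}$.}

\section{Ordinal Terms}

\subsection{Terms and Their Order}

Fix a natural number $C\geq1$. The letters $c,e$ range over $0,\ldots,C$.

\begin{definition}\label{def:terms}
We generate the \emph{principal terms over $U$} for all sets $U$ at once. A \emph{term} is a finite multiset of principal terms, called its \emph{summands}.
\begin{enumerate}
\item The constants $1,\infty,\Omega_0,\ldots,\Omega_C,\Xi$ are principal.
\item $[v]$ is principal for each $v\in U$.
\item If $\vec\alpha$ is a triple of terms over $U$ then $\vartheta_c\vec\alpha$ is principal. We call it a \emph{$\vartheta_c$-term}.
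\item If $\lambda$ is a $\vartheta_0$-term over $U$ and $\xi$ is a term over $\widehat U$ then $\Xi_\lambda(\xi)$ is principal over $U$.
\end{enumerate}
Here $\widehat U$ consists of the principal terms over $U$ of the forms $[v]$, $\infty$, $\vartheta_c\vec\alpha$, and $\Omega_0,\ldots,\Omega_{C-1}$. In (4), the finitely many elements of $\widehat U$ used in $\xi$ must have been generated already.
\end{definition}

The \emph{length} of a term is its number of symbols, where the elements of $\widehat U$ in $\Xi_\lambda(\xi)$ are written out in full. We identify a principal term with its singleton, and write $0$ for the empty multiset, $\#$ for the sum of multisets, $\alpha\cdot k$ for the sum of $k$ copies of $\alpha$, and $k$ for $1\cdot k$.

\begin{definition}
We define a finite set $\supp\alpha\subseteq U$ and finite sets $K_c\alpha$ of $\vartheta_c$-terms. They are empty for constants, and are given by unions on multisets and triples. Otherwise,
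\begin{itemize}
\item $\supp[v]=\{v\}$ and $K_c[v]=\emptyset$,
\item $\supp\vartheta_e\vec\alpha=\supp\vec\alpha$, while $K_c\vartheta_e\vec\alpha$ is $K_c\vec\alpha$ if $c<e$, is $\{\vartheta_e\vec\alpha\}$ if $c=e$, and is empty if $c>e$,
\item $F\,\Xi_\lambda(\xi)=F\lambda\cup\bigcup_{p\in\supp\xi}Fp$ when $F$ is $\supp$ or $K_c$.
\end{itemize}

When $U$ is a linear order, we arrange the principal terms in blocks
\[1<[v]<\infty<\vartheta_0\vec\alpha<\Omega_0<\cdots<\vartheta_C\vec\alpha<\Omega_C<\Xi_\lambda(\xi)<\Xi.\]
The terms $[v]$ are ordered like $U$. The terms $\Xi_\lambda(\xi)$ are ordered lexicographically by $(\lambda,\xi)$, where $\widehat U$ carries the order being defined. We put $\vartheta_c\vec\alpha<\vartheta_c\vec\beta$ exactly when
\begin{itemize}
\item[(i)] $\vartheta_c\vec\alpha\leq s$ for some $s\in K_c\vec\beta$, or
\item[(ii)] $\vec\alpha<\vec\beta$ lexicographically and $s<\vartheta_c\vec\beta$ for all $s\in K_c\vec\alpha$.
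\end{itemize}
Terms are compared by listing their summands in weakly decreasing order and comparing the lists lexicographically.
\end{definition}

An order embedding $f:U\to V$ induces a \emph{renaming} $\alpha\mapsto f\alpha$, which replaces each $[v]$ by $[f(v)]$. In $\Xi_\lambda(\xi)$ it acts on $\lambda$ and inside each element of $\supp\xi$.

\begin{lemma}
These clauses define a linear order. Renaming is an order embedding and commutes with $\supp$ and $K_c$.
\end{lemma}
\begin{proof}
We treat principal terms of length $\leq n$, for all $U$, by induction on $n$. The shorter principal terms are linearly ordered, and so are multisets and triples formed from them. In $\Xi_\lambda(\xi)$, the elements of $\supp\xi$ lie in the linear order of shorter elements of $\widehat U$, and over that order $\xi$ has length $<n$. So this block is linearly ordered.

For the $\vartheta_c$-terms, both the definition and the following arguments proceed by a side induction on the sum of the lengths involved. Let $p=\vartheta_c\vec\alpha$, $q=\vartheta_c\vec\beta$ and $r=\vartheta_c\vec\gamma$.

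For comparability, suppose $\vec\alpha<\vec\beta$. Either all elements of $K_c\vec\alpha$ are $<q$, and $p<q$ by (ii), or one is $\geq q$, and $q<p$ by (i).

For transitivity, suppose $p<q<r$. If $q\leq s\in K_c\vec\gamma$ then $p<s$, so $p<r$. Otherwise $q<r$ holds by (ii). If now $p\leq s\in K_c\vec\beta$ then $s<r$, so $p<r$. If both inequalities hold by (ii) then $\vec\alpha<\vec\gamma$, and $s<q<r$ for all $s\in K_c\vec\alpha$, so $p<r$ by (ii).

If $p<p$ then $p\leq s$ for some $s\in K_c\vec\alpha$. But $s<p$ by (i), so $s<s$, contrary to the inductive hypothesis.

Each clause is unchanged by renaming, so the last assertion follows by the same induction.
\end{proof}

Thus $\#$ is strictly increasing in each argument, $\alpha\#1$ is the successor of $\alpha$, and the terms below a principal term are closed under $\#$. Multisets from a well-ordered set of principal terms are well-ordered.

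The map $v\mapsto[v]$ identifies $U$ with an initial segment of $\widehat U$. We write $\alpha^\uparrow$ for the renaming of $\alpha$ along it.

\begin{definition}
$\T(U)=\T_C(U)$ is the set of terms generated when clause (4) of Definition \ref{def:terms} is used only with $\xi\leq\lambda^\uparrow$. From now on all terms, including the elements of $\widehat U$, obey this restriction.
\end{definition}

Renaming preserves and reflects the restriction, so the range of the renaming $\T(U)\to\T(V)$ consists of the terms with support in $f(U)$. If $U$ is countable then so is $\T(U)$, and $\T(\emptyset)$ is a decidable set with a decidable order.

One should think of $\lambda$ as a function, sending an order to the set of terms over it which are $\leq\lambda$. The terms $\Xi_\lambda(\xi)$ form a copy of its value at $\widehat U$, that is, at $\Omega_C$, and $\Xi$ exceeds all such values.

\subsection{Well-Foundedness}

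We will use the following fact twice.

\begin{lemma}\label{lem:compress}
Let $V$ be a well-order with $\omega_1$ as an initial segment. Every countable $Z\subseteq V$ has an embedding into $\omega_1$ which is the identity on $Z\cap\omega_1$.
\end{lemma}
\begin{proof}
The set $Z\cap\omega_1$ is bounded in $\omega_1$. Place the rest of $Z$ above it.
\end{proof}

\begin{theorem}\label{thm:wf}
If $U$ is a well-order then so is $\T(U)$.
\end{theorem}
\begin{proof}
A descending sequence involves only countably many elements of $U$, so by renaming we may assume $U=\omega_1$. Let $G_0$ be the set of all principal terms. Given $G_c$, let $W_c$ be the largest well-ordered initial segment of the set of $\vartheta_c$-terms in $G_c$, and let
\[G_{c+1}=\{p\in G_c\mid K_cp\subseteq W_c\}.\]
If $e<c$ and $q\in K_cp$ then $K_eq\subseteq K_ep$, by induction on $p$. Hence $p\in G_c$ implies $K_cp\subseteq G_c$. Also, $\vartheta_c\vec\alpha\in G_c$ exactly when all summands in $\vec\alpha$ belong to $G_c$.

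First we show that $G_{C+1}$ is well-ordered. Its $\vartheta_c$-terms lie in $W_c$, so $V=G_{C+1}\cap\widehat U$ is a well-order with initial segment $\omega_1$. An infinite descending sequence in $G_{C+1}$ must therefore end in terms $\Xi_{\lambda_i}(\xi_i)$. For these, $\lambda_i\in W_0$ and $\supp\xi_i\subseteq V$. Discarding finitely many, we may assume that all $\lambda_i$ equal $\lambda$, so that $\lambda^\uparrow\geq\xi_0>\xi_1>\cdots$ in $\T(V)$. Apply Lemma \ref{lem:compress} to the union of the supports of these terms. Renaming sends $\lambda^\uparrow$ to $\lambda$, and gives an infinite descending sequence below $\lambda$ in $\T(\omega_1)$. But $\lambda\in W_0$, so the principal terms $\leq\lambda$ are well-ordered, a contradiction.

It remains to show that if $G_{c+1}$ is well-ordered then $G_c=G_{c+1}$. We claim that $\vartheta_c\vec\alpha\in W_c$ whenever all summands in $\vec\alpha$ lie in $G_{c+1}$, and argue by induction on such $\vec\alpha$. It suffices to show that each $q=\vartheta_c\vec\beta\in G_c$ below $\vartheta_c\vec\alpha$ lies in $W_c$, which we do by side induction on the length of $q$. In case (i), $q$ is at most an element of $K_c\vec\alpha\subseteq W_c$. In case (ii), the elements of $K_c\vec\beta$ are in $G_c$, are below $\vartheta_c\vec\alpha$, and are shorter than $q$, so they lie in $W_c$. Then the summands in $\vec\beta$ lie in $G_{c+1}$, and the main hypothesis applies to $\vec\beta<\vec\alpha$.

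By the claim and induction on length, every $\vartheta_c$-term in $G_c$ lies in $W_c$. Therefore $G_c=G_{c+1}$.
\end{proof}

\subsection{Control}

For finite sets of terms, $K\leq K'$ means that each element of $K$ is at most some element of $K'$, and $K<\eta$ means that each element of $K$ is below $\eta$.

\begin{definition}
We say $\gamma$ \emph{controls} $\alpha$, written $\alpha\ctl\gamma$, if $\supp\alpha\subseteq\supp\gamma$ and $K_c\alpha\leq K_c\gamma$ for every $c$.
\end{definition}

This relation is reflexive, transitive and invariant under renaming. Every term controls the constants, and $\gamma$ controls $\alpha\#\beta$ exactly when it controls both $\alpha$ and $\beta$.

\begin{lemma}\label{lem:theta}
Let $\rho,\alpha\ctl\gamma$ and $\eta=\vartheta_c(\rho,\alpha,\gamma)$.
\begin{enumerate}
\item $K_c\gamma<\eta$. If $\beta\leq\delta<\Omega_c$ and $\delta\ctl\gamma$, then $\delta\ctl\eta$ and $K_c\beta<\eta$.
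\item Let $\eta'=\vartheta_c(\rho',\alpha',\gamma')$, where $\rho',\alpha'\ctl\gamma'$, $K_c\gamma'<\eta$, and $(\rho',\alpha')<(\rho,\alpha)$ lexicographically. Then $\eta'<\eta$. If also $\gamma'\ctl\gamma\#\eta\#\beta$, then $\eta'\ctl\eta\#\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $K_c\gamma<\eta$ by (i). By definition, $\supp\gamma\subseteq\supp\eta$ and $K_e\gamma\subseteq K_e\eta$ for $e<c$. For a term below $\Omega_c$, the set $K_e$ is empty when $e>c$, and $K_c$ consists of the summands in the last block below $\Omega_c$. So in (1) we have $K_c\beta\leq K_c\delta\leq K_c\gamma$, and both assertions follow.

In (2), $\eta'<\eta$ holds by (ii), and so $K_c\eta'\leq K_c\eta$. For $e<c$ we have $K_e\eta'\leq K_e\gamma'\leq K_e(\eta\#\beta)$, and likewise for supports.
\end{proof}

\section{Cut-Elimination for $\ID_{<\bOmega+\omega}$}

\subsection{Infinitary Theory}

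Let $U$ be a well-order. We will express the negation of a simple fixed point by a greatest fixed point with a stage attached. The negation of a nested one will be introduced by an $\Omega$ rule.

\begin{definition}
The \emph{formulas over $U$} are built with $\wedge,\vee,\forall,\exists$ from arithmetic literals, unnegated atoms $Xt$, and literals
\[t\in\mu xX.A,\qquad t\in\mu^\beta xX.A,\qquad t\in\nu^\beta xX.A,\qquad t\notin I.\]
Here $A$ is a formula, the \emph{label} $\beta$ is in $\T(U)$, and $I$ is a nested predicate, defined as follows. A formula is \emph{basic} if it contains no $\notin$, no labeled $\mu$, and no label above $\infty$. A \emph{nested predicate} is an expression $\mu xX.A$ without free set variables such that $A$ is basic, all its labels are $\infty$, and $X$ occurs free in a fixed point expression inside $A$.

A \emph{sequent} is a finite set of closed formulas. We write $\Gamma\ctl\gamma$ if $\gamma$ controls all labels in $\Gamma$. For $c\geq1$, a formula or sequent is \emph{$c$-small} if all its labels are below $\Omega_c$; \emph{$0$-small} means basic.
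\end{definition}

Cuts will be restricted to formulas whose labels fit their complexity. Let $N(A)$ be one more than the number of occurrences of $\wedge,\vee,\forall,\exists$ in $A$.

\begin{definition}
We define the \emph{ranked} literals, with their levels and ranks.
\begin{itemize}
\item For a nested predicate $I$, the literals $t\in I$ and $t\notin I$ have level $0$ and rank $\Omega_0$. Arithmetic literals have level $0$ and rank $\Omega_0\#1$.
\item Let $A$ be built with $\wedge,\vee,\forall,\exists$ from atoms $Xs$ and ranked literals. Let $c$ be the least positive number above the levels of these literals, and assume $c\leq C$. Then $t\in\mu xX.A$ and $t\in\nu^{\Omega_c}xX.A$ have level $c$ and rank $\Omega_c$. For $\beta<\Omega_c$, the literals $t\in\mu^\beta xX.A$ and $t\in\nu^\beta xX.A$ have level $c$ and rank $\Omega_{c-1}\#(\beta\#1)\cdot N(A)$.
\end{itemize}
\emph{Ranked formulas} are built from ranked literals with $\wedge,\vee,\forall,\exists$. Each step adds $1$ to the greatest rank of the immediate subformulas.

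The negation ${\sim}A$ of a ranked formula is given by De Morgan's laws. It exchanges $t\in I$ with $t\notin I$. At level $c\geq1$ it exchanges $\mu$ with $\nu^{\Omega_c}$, exchanges $\mu^\beta$ with $\nu^\beta$ for $\beta<\Omega_c$, and replaces the body $A$ by $\tilde A$, its negation with the atoms $Xs$ left unchanged.
\end{definition}

\begin{definition}
Each closed formula $A$ is either \emph{conjunctive} or \emph{disjunctive}. It has a set $|A|$ of \emph{indices}, and each $\iota\in|A|$ has a \emph{component} $A_\iota$ and a \emph{weight} $w(\iota)$, which is $0$ unless specified.
\begin{itemize}
\item True arithmetic literals are conjunctive and false ones are disjunctive. They have no indices.
\item $A_0\wedge A_1$ and $\forall x\,B$ are conjunctive, while $A_0\vee A_1$ and $\exists x\,B$ are disjunctive. The components are the $A_i$ or the $B(n)$.
\item $n\in\mu xX.B$ is disjunctive, with the single component $B(n,\mu xX.B)$. This includes $n\in I$.
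\item $n\in\nu^\beta xX.B$ is conjunctive and $n\in\mu^\beta xX.B$ is disjunctive. The indices are the terms $\delta<\beta$. The weight is $\delta$, and the component is $B(n,\nu^\delta xX.B)$ or $B(n,\mu^\delta xX.B)$, respectively.
\item $n\notin I$ is conjunctive. Its indices are the pairs $(\lambda,\Delta)$, where $\lambda$ is a $\vartheta_0$-term, $\Delta$ is a basic sequent, and $\lambda\vdash^\lambda_0\Delta,n\in I$. The weight is $\lambda$, and the component is the whole sequent $\Delta$.
\end{itemize}
By recursion on $\alpha$, we let $\gamma\vdash^\alpha_\rho\Gamma$ hold if $\alpha\ctl\gamma$, $\Gamma\ctl\gamma$, and one of the following applies.
\begin{itemize}
\item[($\bigwedge$)] Some $A\in\Gamma$ is conjunctive, and for each $\iota\in|A|$ there is an $\alpha_\iota<\alpha$ with $\gamma\#w(\iota)\vdash^{\alpha_\iota}_\rho\Gamma,A_\iota$.
\item[($\bigvee$)] Some $A\in\Gamma$ is disjunctive, and $\gamma\vdash^{\alpha_0}_\rho\Gamma,A_\iota$ for some $\alpha_0<\alpha$ and some $\iota\in|A|$ with $w(\iota)\ctl\gamma$.
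\item[(Cut)] $\gamma\vdash^{\alpha_0}_\rho\Gamma,A$ and $\gamma\vdash^{\alpha_0}_\rho\Gamma,{\sim}A$ for some $\alpha_0<\alpha$ and some ranked $A$ with $\rk A<\rho$.
\end{itemize}
We call $\alpha$ the \emph{height}. In the first two rules, $A$ is the \emph{main formula}.
\end{definition}

There is no circularity here. Components of basic formulas are basic, so we first define $\vdash_0$ on basic sequents, where $\notin$ never arises. That determines the indices of $n\notin I$, and then we define the full relation.

Note that components of $c$-small formulas are $c$-small, and that $A\ctl\gamma$ implies $A_\iota\ctl\gamma\#w(\iota)$. Induction on $\alpha$ gives \emph{weakening}, which we often use silently: if $\gamma\vdash^\alpha_\rho\Gamma$, $\alpha\leq\alpha'$, $\rho\leq\rho'$, $\Gamma\subseteq\Gamma'$, and $\gamma'$ controls $\gamma$, $\alpha'$ and $\Gamma'$, then $\gamma'\vdash^{\alpha'}_{\rho'}\Gamma'$.

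\begin{lemma}\label{lem:rank}
Let $A$ be closed and ranked.
\begin{enumerate}
\item Exactly one of $A,{\sim}A$ is disjunctive, and they have the same rank. If $A\ctl\gamma$ then ${\sim}A\ctl\gamma$ and $\rk A\ctl\gamma$.
\item If $\rk A$ is none of the $\Omega_c$, then $|{\sim}A|=|A|$ and $({\sim}A)_\iota={\sim}(A_\iota)$.
\item Unless $A$ has the form $n\in\mu xX.B$ or $n\notin I$, its components are ranked and have smaller rank.
\item If $\rk A<\Omega_c$, or if $\rk A=\Omega_c$ and $A$ is disjunctive, then $A$ is $c$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are read off the definitions. For (3), only a literal of level $c\geq1$ with label $\beta$ and body $B$ needs attention. The literals from which $A_\delta$ is built have rank at most $\Omega_{c-1}\#(\delta\#1)\cdot N(B)$. Since $\delta\#1\leq\beta$ and $\delta<\Omega_c$,
\[\rk A_\delta<\Omega_{c-1}\#(\delta\#2)\cdot N(B)\leq\rk A.\]
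In (4), if $c=0$ then $A$ is $n\in I$. If $c\geq1$ then $A$ has no literal of level above $c$, and no literal $t\in\nu^{\Omega_c}xX.B$. Literals of level below $c$ have labels $\leq\Omega_{c-1}$.
\end{proof}

\subsection{Lifting}

Enlarging $U$ adds premises to the rule for $\nu^\infty$. The next lemma says that, once $U$ is $\omega_1$, the extra premises come for free.

\begin{lemma}[Lifting]\label{lem:lift}
Let $V$ be a well-order with $\omega_1$ as an initial segment, and let $\Gamma$ be basic. If $\gamma\vdash^\alpha_0\Gamma$ holds over $\omega_1$ then it holds over $V$.
\end{lemma}
\begin{proof}
By a \emph{judgment} we mean an expression $\gamma\vdash^\alpha_0\Gamma$, true or not, with $\Gamma$ basic and $\alpha,\Gamma\ctl\gamma$.

First, let $f:Z\to\omega_1$ be an embedding. If the renaming of a judgment over $Z$ holds over $\omega_1$, then the judgment holds over $Z$. This follows by induction on the height, keeping only those premises whose weights are renamings of terms over $Z$. By control, the heights of these premises have support in $f(Z)$, so they are renamings too.

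Next, for each judgment $\gamma\vdash^\alpha_0\Gamma$ which fails over $V$ and each conjunctive $A\in\Gamma$, choose an $\iota\in|A|$ such that $\gamma\#w(\iota)\vdash^{\alpha'}_0\Gamma,A_\iota$ fails over $V$ for all $\alpha'<\alpha$. There are only countably many judgments over a countable order. So there is a countable $Z\subseteq V$ such that the judgment in the lemma is over $Z$, and $Z$ contains $\supp w(\iota)$ for every index chosen for a judgment over $Z$.

By induction on the height, every judgment which holds over $Z$ holds over $V$. For ($\bigvee$) this is immediate. For ($\bigwedge$), if the judgment failed over $V$ then the chosen index would be an index over $Z$, and the inductive hypothesis for that premise would contradict its choice.

Now take $f$ from Lemma \ref{lem:compress}. It fixes the given judgment, which therefore holds over $Z$, and hence over $V$.
\end{proof}

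From now on $U=\omega_1$, and we work over $U$ unless we say otherwise. By Theorem \ref{thm:wf}, the lemma applies to $V=\widehat U$.

\subsection{Embedding}

\begin{definition}
Let $\phi$ be singly nested. Working from the outside in, replace each literal $t\notin\mu xX.\psi$ whose $\mu$-expression is simple by $t\in\nu xX.{\sim}\psi(x,\neg X)$. By positivity, no negated set variables remain. Label each $\nu$ inside a nested expression by $\infty$, so that these expressions become nested predicates. Label every other $\nu$ by $\Omega_c$, where $c$ is its level. The result is $\phi^*$. We call $\phi$ \emph{low} if all the levels which arise are below $C$.
\end{definition}

Levels do not depend on labels, and any finite set of singly nested formulas is low once $C$ is large enough. For low $\phi$, the formula $\phi^*$ is ranked, $\rk\phi^*<\Omega_C$, $\phi^*\ctl0$, and $({\sim}\phi)^*={\sim}\phi^*$.

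We need to know how the translation treats substitution. Suppose $\mu xX.\phi$ is closed and translates to $\mu xX.A$. If it is simple, then $\phi(n,\psi)^*$ is $A(n,\psi^*)$. If it is nested, then $\phi(n,\psi)^*$ is obtained from $A(n,X)$ by changing each label $\infty$ to a suitable $\Omega_c$ and substituting $\psi^*$ for $X$.

\begin{lemma}\label{lem:identity}
Let $A^\circ$ be the result of erasing all labels on $\mu$ in $A$. If $A$ is closed and ranked and $A\ctl\gamma$, then $\gamma\vdash_0^{(\rk A)\cdot2}A^\circ,({\sim}A)^\circ$.
\end{lemma}
\begin{proof}
We use induction on the rank, and by symmetry assume that $A$ is conjunctive. If $A$ is $n\notin I$, each index $(\lambda,\Delta)$ satisfies $\lambda\vdash^\lambda_0\Delta,n\in I$ and $\lambda<\Omega_0$, so ($\bigwedge$) applies.

Otherwise $A^\circ$ has the same indices as $A$, with components $(A_\iota)^\circ$. Moreover $({\sim}(A_\iota))^\circ$ is a component of $({\sim}A)^\circ$ with weight $0$; when $A$ is a $\nu$-literal, it is the only component. Apply the inductive hypothesis to $A_\iota$ and $\gamma\#w(\iota)$, then ($\bigvee$), and then ($\bigwedge$).
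\end{proof}

In particular, $0\vdash_0^{\Omega_C}\phi^*,{\sim}\phi^*$ for every closed low $\phi$.

\begin{lemma}\label{lem:closure}
If $n\in\mu xX.\phi$ and $\phi(n,\mu xX.\phi)$ are closed and low, then
\[0\vdash_0^{\Omega_C}{\sim}\phi(n,\mu xX.\phi)^*,\ (n\in\mu xX.\phi)^*.\]
\end{lemma}
\begin{proof}
Let $B$ be the component of $(n\in\mu xX.\phi)^*$. In the simple case, $B$ is $\phi(n,\mu xX.\phi)^*$. In the nested case, it is that formula with all labels changed to $\infty$. In both cases $B$ is ranked, $\rk B<\Omega_C$, $B^\circ=B$, and $({\sim}B)^\circ={\sim}\phi(n,\mu xX.\phi)^*$. Apply Lemma \ref{lem:identity} and ($\bigvee$).
\end{proof}

The induction axiom is the one place where lifting and the terms $\Xi_\lambda(\xi)$ are needed.

\begin{lemma}\label{lem:induction}
Suppose the formulas $\exists x\,(\phi(x,\psi)\wedge{\sim}\psi(x))$ and $n\notin\mu xX.\phi$ are closed and low. Let $E$ be the translation of the first, and let $\theta=\psi^*$. Then
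\[0\vdash^\Xi_0E,\ (n\notin\mu xX.\phi)^*,\ \theta(n).\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:identity} for $\theta(m)$, followed by ($\bigwedge$) and ($\bigvee$), shows that if $E,\theta(m)\in\Gamma$ and $\alpha\geq\Omega_C$, then
\begin{equation}\label{eq:step}
\gamma\vdash^\alpha_0\Gamma,\phi(m,\psi)^*\quad\text{implies}\quad\gamma\vdash^{\alpha\#2}_0\Gamma.
\end{equation}
Let $\mu xX.A$ be the translation of $\mu xX.\phi$.

\emph{The simple case.} Let $c$ be the level, $N=N(A)$, $Q^\beta=\nu^\beta xX.\tilde A$, and $\alpha_\beta=\Omega_C\#\beta\cdot(2N+1)$. We show by induction on $\beta\leq\Omega_c$ that
\[\beta\vdash_0^{\alpha_\beta}E,\ m\in Q^\beta,\ \theta(m)\qquad\text{for all }m.\]
Taking $\beta=\Omega_c$ then gives the lemma. Let $\delta<\beta$. If $B(X)$ is a numerical instance of a subformula of $A$, built from literals in $j$ steps, then
\[\delta\vdash_0^{\alpha_\delta\#2j}E,\ \tilde B(Q^\delta),\ B(\theta).\]
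Indeed, for an atom $Xm$ this is the inductive hypothesis, for other literals it is Lemma \ref{lem:identity}, and each connective or quantifier costs one ($\bigvee$) and one ($\bigwedge$). Take $B=A(m,X)$ and use \eqref{eq:step}. This derives $E,\tilde A(m,Q^\delta),\theta(m)$ with height $\alpha_\delta\#2N<\alpha_\beta$, which is the premise at $\delta$ needed for ($\bigwedge$).

\emph{The nested case.} Write $I=\mu xX.A$. For a term $\beta<\Omega_C$ over $U$, let $\hat\beta$ be the term over $\widehat U$ obtained by replacing each summand $p\neq1$ by $[p]$. This map is strictly increasing, its values are below $\infty$, and $\hat\beta=\beta^\uparrow$ when $\beta<\infty$.

An \emph{image} of a basic formula $B$ over $\widehat U$ is a formula over $U$ obtained as follows. Replace some subformulas $t\in I$ by $\theta(t)$. In what remains of $B$, replace each label $\hat\beta$ by $\beta$, and each occurrence of the label $\infty$ by some term $\leq\Omega_C$.

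Fix an index $(\lambda,\Delta)$ of $n\notin I$. We prove the following by induction on $\xi$.
\begin{quote}
Suppose $\delta\vdash^\xi_0\Lambda$ over $\widehat U$, with $\Lambda$ basic and $\xi\leq\lambda^\uparrow$. Suppose $\Gamma$ contains $E$ and an image of each formula in $\Lambda$, and $\gamma$ controls $\Gamma$, $\lambda$ and every element of $\supp\delta$. Then $\gamma\vdash_0^{\Xi_\lambda(\xi)}\Gamma$.
\end{quote}
Since $\supp\xi\subseteq\supp\delta$, we have $\Xi_\lambda(\xi)\ctl\gamma$. Let $B$ be the main formula of the last inference and $B'\in\Gamma$ its image.

Suppose $B$ is $m\in I$ and has been replaced by $\theta(m)$. Its component $A(m,I)$ has the image $\phi(m,\psi)^*$. If $\xi_0<\xi$ is the height of the premise, the inductive hypothesis and \eqref{eq:step} derive $\Gamma$ with height $\Xi_\lambda(\xi_0)\#2<\Xi_\lambda(\xi)$.

Suppose $B$ is a $\nu$-literal. For each index $\beta$ of $B'$, the term $\hat\beta$ is an index of $B$, and $B'_\beta$ is an image of $B_{\hat\beta}$. Also $\gamma\#\beta$ controls every element of $\supp(\delta\#\hat\beta)$. So the inductive hypothesis gives all the premises of ($\bigwedge$) for $B'$.

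In all other cases $B'$ has the same outermost form and the same indices as $B$, the weights are $0$, and $B'_\iota$ is an image of $B_\iota$. We apply the inductive hypothesis and repeat the inference. This proves the claim.

By Lemma \ref{lem:lift}, $\lambda^\uparrow\vdash_0^{\lambda^\uparrow}\Delta^\uparrow,n\in I$ holds over $\widehat U$. Each formula of $\Delta$ is an image of its renaming, and $\lambda$ controls $\Delta$ and the elements of $\supp\lambda^\uparrow$. The claim therefore gives
\[\lambda\vdash_0^{\Xi_\lambda(\lambda^\uparrow)}E,\ n\notin I,\ \theta(n),\ \Delta.\]
All these heights are below $\Xi$, so ($\bigwedge$) for $n\notin I$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:embedding}
Let $d$ be a deduction in $\ID_{<\bOmega+\omega}$ of height $k$, all of whose formulas are low. Then $0\vdash^{\Xi\#k}_{\Omega_C}\Gamma^*$ for every closed numerical instance $\Gamma$ of its conclusion.
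\end{theorem}
\begin{proof}
We use induction on $d$, substituting $0$ for any extra free variables in the premises of $\exists$ and Cut.

All axioms are derivable with height $\Xi$. A true quantifier-free arithmetic sentence has a derivation of finite height. Lemmas \ref{lem:identity} and \ref{lem:induction} cover the logical axioms and induction for fixed points. Numerical induction up to $n$ is derived with height $\Omega_C\#2n$ by induction on $n$: the step combines the sequent for $n$ with $\psi(n+1)^*,{\sim}\psi(n+1)^*$ by ($\bigwedge$), and then applies ($\bigvee$).

Each logical rule becomes one use of ($\bigwedge$), ($\bigvee$) or (Cut), and Cl becomes a cut with the sequent of Lemma \ref{lem:closure}. The cut formulas are translations of low formulas, so their ranks are below $\Omega_C$.
\end{proof}

\subsection{Cut Elimination}

We need three of the usual lemmas of local predicativity. The formula $n\notin I$ needs no separate treatment in them.

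\begin{lemma}[Inversion]\label{lem:inversion}
Suppose $\gamma\vdash^\alpha_\rho\Gamma,A$ with $A$ conjunctive.
\begin{enumerate}
\item $\gamma\#w(\iota)\vdash^\alpha_\rho\Gamma,A_\iota$ for each $\iota\in|A|$.
\item If $A$ is $n\in\nu^\beta xX.B$ and $\delta\leq\beta$, then $\gamma\#\delta\vdash^\alpha_\rho\Gamma,n\in\nu^\delta xX.B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\alpha$. If $A$ is not the main formula of the last inference, apply the inductive hypothesis to the premises and repeat the inference. Otherwise, for (1), apply it to the premise at $\iota$ and weaken. For (2), apply it to the premises at indices below $\delta$ and use ($\bigwedge$).
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
Let $A$ be ranked and disjunctive, and suppose $\rho=\rk A$ is none of the $\Omega_c$. If $\gamma\vdash^\alpha_\rho\Gamma,{\sim}A$ and $\gamma\vdash^\beta_\rho\Gamma,A$, then $\gamma\vdash^{\alpha\#\beta}_\rho\Gamma$.
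\end{lemma}
\begin{proof}
We use induction on $\beta$, weakening the first derivation as needed. If $A$ is not the main formula of the last inference of the second derivation, apply the inductive hypothesis and repeat that inference.

Otherwise the premise is $\gamma\vdash^{\beta_0}_\rho\Gamma,A,A_\iota$, with $\beta_0<\beta$ and $w(\iota)\ctl\gamma$. The inductive hypothesis gives $\gamma\vdash^{\alpha\#\beta_0}_\rho\Gamma,A_\iota$. Inversion and weakening give $\gamma\vdash^{\alpha\#\beta_0}_\rho\Gamma,{\sim}(A_\iota)$. By Lemma \ref{lem:rank} we may cut on $A_\iota$.
\end{proof}

\begin{lemma}[Boundedness]\label{lem:bounded}
Let $n\in\mu xX.A$ be ranked of positive level. If $\gamma\vdash^\alpha_\rho\Gamma,n\in\mu xX.A$ then $\gamma\vdash^\alpha_\rho\Gamma,n\in\mu^\alpha xX.A$.
\end{lemma}
\begin{proof}
Write $J=\mu xX.A$ and $J^\beta=\mu^\beta xX.A$. An \emph{$\alpha$-variant} of a formula is obtained by replacing some literals $t\in J$, not inside other literals, by literals $t\in J^\beta$ with various $\beta\geq\alpha$. We show by induction on $\alpha$ that if $\gamma\vdash^\alpha_\rho\Lambda$, and $\Lambda'\ctl\gamma$ contains an $\alpha$-variant of each formula in $\Lambda$, then $\gamma\vdash^\alpha_\rho\Lambda'$.

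Suppose the main formula is $m\in J$ and its variant is $m\in J^\beta$. The premise is $\gamma\vdash^{\alpha_0}_\rho\Lambda,A(m,J)$, where $\alpha_0<\alpha\leq\beta$ and $\alpha_0\ctl\gamma$. Since $X$ occurs in no fixed point expression inside $A$, the formula $A(m,J^{\alpha_0})$ is an $\alpha_0$-variant of $A(m,J)$. Apply the inductive hypothesis and then ($\bigvee$) with index $\alpha_0$.

For any other main formula, the variant has the same indices, and its components are variants of the original components. There, and for cuts, we apply the inductive hypothesis and repeat the inference.
\end{proof}

\subsection{Collapsing}

Put $\rho_0=0$ and $\rho_{c+1}=\Omega_c\#1$. The function $\vartheta_c$ lowers the cut rank from $\rho_{c+1}$ to $\rho_c$. Its first argument records the cut rank, so we may collapse again after each use of Reduction, even though the height has grown.

\begin{theorem}\label{thm:collapsing}
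Suppose $\gamma\vdash^\alpha_\rho\Gamma$, where $\Gamma$ is $c$-small, $\rho\leq\rho_{c+1}$ and $\rho\ctl\gamma$. Then $\eta\vdash^\eta_{\rho_c}\Gamma$ for $\eta=\vartheta_c(\rho,\alpha,\gamma)$.
\end{theorem}
\begin{proof}
We use lexicographic induction on $(\rho,\alpha)$. All comparisons between collapsed terms below are instances of Lemma \ref{lem:theta}. Part (1) of that lemma also gives $\Gamma\ctl\eta$.

Suppose the last inference is ($\bigwedge$), with main formula $A$. For each $\iota\in|A|$ we have $K_cw(\iota)<\eta$. Indeed, either $w(\iota)=0$; or $w(\iota)$ is below a label of $\Gamma$, and Lemma \ref{lem:theta}(1) applies; or $A$ is $n\notin I$, in which case $c\geq1$ and $K_cw(\iota)=\emptyset$. So $\eta_\iota=\vartheta_c(\rho,\alpha_\iota,\gamma\#w(\iota))$ satisfies $\eta_\iota<\eta$ and $\eta_\iota\ctl\eta\#w(\iota)$. The inductive hypothesis and weakening give $\eta\#w(\iota)\vdash^{\eta_\iota}_{\rho_c}\Gamma,A_\iota$, and we apply ($\bigwedge$).

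In the remaining cases the premises have a height $\alpha_0<\alpha$. Put
\[\eta_0=\vartheta_c(\rho,\alpha_0,\gamma),\qquad\eta_1=\vartheta_c(\rho,\alpha_0,\gamma\#\eta_0).\]
Then $\eta_0<\eta_1<\eta$ and $\eta_0\ctl\eta_1\ctl\eta$.

If the last inference is ($\bigvee$), the inductive hypothesis and weakening give $\eta\vdash^{\eta_0}_{\rho_c}\Gamma,A_\iota$. Since $w(\iota)<\Omega_c$ and $w(\iota)\ctl\gamma$, we have $w(\iota)\ctl\eta$, and we apply ($\bigvee$).

Finally, suppose the last inference is a cut between $A$ and ${\sim}A$, with $A$ disjunctive. Since $\rk A\leq\Omega_c$, Lemma \ref{lem:rank} shows that $A$ is $c$-small. The inductive hypothesis gives
\begin{equation}\label{eq:left}
\eta_0\vdash^{\eta_0}_{\rho_c}\Gamma,A.
\end{equation}

\emph{Case $c=0$.} Here $A$ is $n\in I$ for a nested predicate $I$, and \eqref{eq:left} says exactly that $(\eta_0,\Gamma)$ is an index of $n\notin I$. Inverting the other premise at this index gives $\gamma\#\eta_0\vdash^{\alpha_0}_\rho\Gamma$. By the inductive hypothesis $\eta_1\vdash^{\eta_1}_0\Gamma$, and we weaken.

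\emph{Case $c\geq1$.} If $\rk A<\Omega_c$, let $B=A$. Otherwise $A$ is a literal $n\in\mu xX.A'$ of level $c$, and we let $B$ be $n\in\mu^{\eta_0}xX.A'$. Either way, $\rho'=\rk B$ is below both $\rho$ and $\Omega_c$, and
\[\eta_0\vdash^{\eta_0}_{\rho_c}\Gamma,B,\qquad\gamma\#\eta_0\vdash^{\alpha_0}_\rho\Gamma,{\sim}B.\]
When $B\neq A$, these come from Lemmas \ref{lem:bounded} and \ref{lem:inversion}(2). Now ${\sim}B$ is $c$-small too. Weakening the first derivation and applying the inductive hypothesis to the second, we get
\[\eta_1\vdash^{\eta_1}_{\rho_c}\Gamma,B,\qquad\eta_1\vdash^{\eta_1}_{\rho_c}\Gamma,{\sim}B.\]
If $\rho'<\rho_c$, a cut finishes the proof. Otherwise $\rho_c\leq\rho'<\Omega_c$, and Lemma \ref{lem:reduction} gives $\eta_1\vdash^{\eta_1\cdot2}_{\rho'}\Gamma$. We have $\rho'\ctl\eta_1$ because $B\ctl\eta_1$. Since $\rho'<\rho$, the inductive hypothesis applies once more and yields $\eta_2\vdash^{\eta_2}_{\rho_c}\Gamma$ for $\eta_2=\vartheta_c(\rho',\eta_1\cdot2,\eta_1)$. As $\eta_2<\eta$ and $\eta_2\ctl\eta$, weakening completes the proof.
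\end{proof}

Write $D_c\alpha=\vartheta_c(\Omega_c\#1,\alpha,\alpha)$.

\begin{theorem}\label{thm:main}
Let $d$ be a deduction in $\ID_{<\bOmega+\omega}$ of a closed sequent $\Gamma$ with no negative occurrences of $\mu$-expressions. Then for some finite $C$ and $k$, the sequent $\Gamma$ has a proof tree in $\ID^{\infty,+}_{0,<0}$ bounded, in the well-order $\T_C(\emptyset)$, by
\[D_0D_1\cdots D_C(\Xi\#k).\]
\end{theorem}
\begin{proof}
Let $k$ be the height of $d$, and choose $C$ so that all formulas in $d$ are low. Since $\notin$ does not occur in $\Gamma$, we have $\Gamma^*=\Gamma$. This sequent has no labels and is $c$-small for every $c$.

Put $\eta_{C+1}=\Xi\#k$ and $\eta_c=D_c\eta_{c+1}$. Then $\eta_c\vdash^{\eta_c}_{\rho_c}\Gamma$ holds for $c=C+1$ by Theorem \ref{thm:embedding}, and for $c=C,\ldots,0$ in turn by Theorem \ref{thm:collapsing}.

Consider a derivation witnessing $\eta_0\vdash^{\eta_0}_0\Gamma$. It has no cuts, so none of its formulas contains a label or $\notin$. Its inferences are therefore axioms and rules of $\ID^{\infty,+}_{0,<0}$. All its weights are $0$, so all its heights are controlled by $\eta_0$. They thus have empty support, and they form the required assignment of terms from $\T_C(\emptyset)$.
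\end{proof}

If the conclusion of $d$ has free number variables, the same $C$ and $k$ serve for all its numerical instances.

\end{document}
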